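\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Allocation with capacity constrained verification:\\ a short proof of optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who cannot use money assigns $m$ identical objects to $n$ privately
informed agents and is able to audit only $k<m$ of them. Erlanson and Kleiner
showed that a merit-with-guarantee rule is optimal. We give a short,
self-contained proof of their theorem. The difficulty is to construct the audits
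and the lottery that the rule requires. We obtain both from one least-squares
argument, whose hypothesis is checked by counting agents. The proof also shows
that two cutoffs always suffice to describe the optimal rule.

\medskip
\textit{Keywords}: Verification; Allocation without transfers; Interim rules

\textit{JEL classification}: D82
\end{abstract}

\section{Introduction}

This paper concerns the allocation problem of \citet{EK}, henceforth EK. There
are $m$ objects and $n>m$ agents who each want one. An agent knows how much the
principal gains from serving him. The principal cannot charge for the objects,
and she has the capacity to audit only $k<m$ reports.

EK's main theorem says that a \emph{merit-with-guarantee rule} is optimal. Such a
rule first serves agents with high reports and audits some of them. It then
distributes the remaining objects by a lottery, so that every type is served with
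probability at least $\varphi$ and no lie succeeds with probability above
$\varphi$. It is easy to show that no mechanism does better than the best of these
rules. The hard part is that the rule is specified through interim probabilities,
and one must find audits and a lottery that produce them while respecting both
capacities at every profile of reports.

\medskip

Our proof of this part has three steps. First, a comparison of two order
statistics shows that the merit stage needs only two cutoffs, where EK allow for
three. The agents who win on merit are then always the highest-ranked ones.
Second, the audits and the lottery solve the same problem. All but $k$ of the
winners must be exempted from an audit, all but $n-m$ of the losers must be given
an object, and in both cases no type may be selected with probability above
$\varphi$. We select so as to minimize the mean square of the interim selection
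probability. This works provided that no set of types is \emph{forced} to take
more than its share. Third, we bound the forced selections by binomial counts,
whose distributions depend only on the measures of the sets involved. One
estimate for the winners and one for the losers then cover all sets of types.

The only nonelementary fact we use is that a continuous convex function attains
its minimum on a nonempty, closed, bounded and convex subset of a Hilbert space
\citep[Corollary 3.23]{Brezis}.

\subsection{Related Literature}

Allocation with verification and without transfers goes back to \citet{BDL}, where
audits are costly but unlimited in number. Among recent contributions,
\citet{HuLi} treat costly audits with objects of different qualities, and
\citet{Taori} treats a fixed audit capacity when agents arrive one at a time.

The closest work is EK.\footnote{All numbering and comparisons refer to the arXiv
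version of EK. \citet{HuLi} cite a version dated 2026, which we have not seen.} The
model, the theorem, the upper bound in our Lemma~\ref{l:bound}, and the division
into a merit stage and a lottery are theirs. To prove feasibility, they extend the
network-flow characterization of \citet{CKM} to type-dependent constraints and
pass from finite to continuous types by approximation (their Lemma~5). They also
classify the configurations of binding constraints (Lemma~7), symmetrize sets of
types using supermodularity (Lemma~8), and identify and check the critical sets,
once for the lottery and once for the audits (Lemmas~10--12). Our argument needs no
flows, approximation, supermodularity or search for critical sets. It also avoids a
step in their treatment of the lottery that does not hold as written; see
Example~\ref{ex}.

Our selection lemma is a feasibility result in the tradition of \citet{Border}, and
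we claim no novelty for its statement. It is essentially EK's Lemma~3 written for
the complementary set of agents, and \citet{VS} has a general result for finite
type spaces. Its proof borrows from \citet{Fujishige} the idea that the level sets
of a minimum-norm base of a polymatroid are tight. Comparing sets of types through
their measure is familiar from symmetric auctions; see \citet{Border} and
\citet{HartReny}. What we add is the two-cutoff property (Lemma~\ref{l:cutoffs})
and the common treatment of audits and lottery by counting (Lemma~\ref{l:count}).

\bigskip

Section~\ref{s:model} sets up the model. Section~\ref{s:opt} states the theorem
and describes the mechanism, Section~\ref{s:why} explains why the mechanism exists,
and Section~\ref{s:con} concludes. Complete proofs are in the appendix.

\section{Model and preliminaries}\label{s:model}

Let $N=\{1,\dots,n\}$ and $1\le k<m<n$.\footnote{If $k=0$, incentive compatibility
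makes each agent's chance of an object independent of his type. A uniform lottery
is then optimal, and this is the rule of Definition~\ref{d:rule} with
$\varphi=m/n$.} The types $t_i\in[0,1]$ are independent, with a common distribution
function $F$ that has a strictly positive density. Every type strictly prefers to
have an object, and serving agent $i$ is worth $t_i$ to the principal. We identify
types and reports with their quantiles $q_i=F(t_i)$, which are uniform on $[0,1]$.

A \emph{mechanism} consists of Borel functions $p_i$ and $a_i$ of the reports and
of an independent uniform random variable. They take values in $\{0,1\}$ and
satisfy $\sum_ip_i\le m$ and $\sum_ia_i\le k$. Here $p_i=1$ means that agent $i$ is
to receive an object and $a_i=1$ that he is audited. An audit reveals his type, and
a detected liar gets nothing. The mechanism is \emph{Bayesian incentive compatible}
(BIC) if
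\[
\E[p_i\mid q_i=q']\ \ge\ \E[p_i(1-a_i)\mid q_i=q]
\qquad\text{for all } i\in N \text{ and } q,q'\in[0,1],
\]
where the expectations integrate over the other agents' types and the
randomization. As in EK, the principal maximizes $\E\sum_ip_it_i$ over all BIC
mechanisms.

\paragraph{Interim rules}
Replacing $a_i$ by $p_ia_i$ changes neither the objective nor the incentive
constraints, so we assume $a_i\le p_i$. With $P_i(q):=\E[p_i\mid q_i=q]$ and
$A_i(q):=\E[a_i\mid q_i=q]$, BIC reads
\begin{equation}\label{e:bic}
P_i(q')\ge P_i(q)-A_i(q)\qquad\text{for all } i,q,q'.
\end{equation}
Let $P$ and $A$ be the averages of $P_i$ and $A_i$ over the agents. Since
$t_i=\int_0^1\1_{t_i>t}\,dt$, the principal's payoff is
\begin{equation}\label{e:payoff}
\E\sum_ip_it_i=\int_0^1\Big(n\int_{F(t)}^1P(q)\,dq\Big)\,dt.
\end{equation}

\paragraph{Counting agents}
For a set of agents $S$ and a Borel set $E\subseteq[0,1]$, let $S_E$ be the number
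of members of $S$ whose quantile lies in $E$. In particular, $N_E$ is binomial with
parameters $n$ and $\mu(E)$, where $\mu$ is Lebesgue measure. Hence
\begin{equation}\label{e:g}
\E\min\{N_E,j\}=g_j(1-\mu(E)),\quad\text{where}\quad
g_j(q):=\sum_{i=1}^n\min\{i,j\}\binom ni(1-q)^iq^{n-i}.
\end{equation}
Rank the agents from the top, so that the highest has rank $1$, and let $Q_j(q)$ be
the probability that an agent with quantile $q$ has rank at most $j$. Exactly
$\min\{N_{[q,1]},j\}$ agents lie in $[q,1]$ and have rank at most $j$, so
\begin{equation}\label{e:Q}
g_j(q)=n\int_q^1Q_j(x)\,dx.
\end{equation}
As $Q_j$ is nondecreasing, $g_j$ is concave. It decreases from $g_j(0)=j$ to
$g_j(1)=0$.

Ties have probability zero, even conditional on one agent's report. We therefore
describe mechanisms only at profiles without ties; at the others, nothing is
allocated and nobody is audited.

\section{Optimal mechanism}\label{s:opt}

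\subsection{The optimal interim rules}

For $\varphi\in[0,m/n]$, EK define
\[
c^{allo}(q):=g_m(q),\qquad
c^{aud}_\varphi(q):=g_k(q)+n(1-q)\varphi,\qquad
c^{ic}_\varphi(q):=m-nq\varphi,
\]
and $c_\varphi:=\min\{c^{allo},c^{aud}_\varphi,c^{ic}_\varphi\}$. The three
functions limit the expected number of objects that go to quantiles above $q$. They
reflect, in turn, the supply of objects, the supply of audits, and the guarantee
$\varphi$ owed to lower types. Put $\Phi:=[\frac{m-k}n,\frac mn]$.

\begin{lemma}\label{l:bound}
For every BIC mechanism there is $\varphi\in\Phi$ such that
$n\int_q^1P(x)\,dx\le c_\varphi(q)$ for all $q\in[0,1]$.
\end{lemma}

The function $c_\varphi$ is concave and Lipschitz, and $c_\varphi(1)=0$. The
following rule therefore meets the bound with equality at every $q$.

\begin{definition}\label{d:rule}
The \emph{merit-with-guarantee rule} with guarantee $\varphi$ is the pair
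\[
P_\varphi:=-\tfrac1n\,c_\varphi',\qquad A_\varphi:=P_\varphi-\varphi,
\]
where the derivative is taken from the right, except at $q=1$.
\end{definition}

By \eqref{e:payoff}, its payoff is $V(\varphi):=\int_0^1c_\varphi(F(t))\,dt$. The
function $V$ is continuous, so it has a maximizer on $\Phi$.

\begin{theorem}[Erlanson and Kleiner]\label{t:main}
A merit-with-guarantee rule is optimal. More precisely, for each $\varphi\in\Phi$
there is a BIC mechanism with $P_i(q)=P_\varphi(q)$ and $A_i(q)=A_\varphi(q)$ for
every $i$ and every $q$. If $\varphi$ maximizes $V$ on $\Phi$, this mechanism
maximizes the principal's payoff among all BIC mechanisms.
\end{theorem}

The first step towards the mechanism is to see where each of the three bounds is
the smallest.

\begin{lemma}\label{l:cutoffs}
For each $\varphi\in\Phi$ there are cutoffs $0\le\alpha\le\beta\le1$ such that
\[
c_\varphi=c_\varphi^{ic}\ \text{ on }[0,\alpha],\qquad
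c_\varphi=c_\varphi^{aud}\ \text{ on }(\alpha,\beta],\qquad
c_\varphi=c^{allo}\ \text{ on }[\beta,1].
\]
\end{lemma}

EK's Corollary~1 leaves room for a further interval, between the first two, on
which $c^{allo}$ is the smallest. Lemma~\ref{l:cutoffs} shows that it is never
needed.

\subsection{How to induce the optimal rules}

Fix $\varphi\in\Phi$ and the cutoffs $\alpha$ and $\beta$.

\begin{definition}\label{d:winners}
Agent $i$ is a \emph{winner} if $q_i\ge\beta$ and his rank is at most $m$, or if
$q_i\ge\alpha$ and his rank is at most $k$. The set of winners is $W$, and
$L:=N\setminus W$ is the set of \emph{losers}.
\end{definition}

Let $M(q)$ be the probability that an agent with quantile $q$ is a winner. It equals
$0$ on $[0,\alpha)$, $Q_k$ on $[\alpha,\beta)$, and $Q_m$ on $[\beta,1]$.
Differentiating $c_\varphi$ with the help of Lemma~\ref{l:cutoffs} and \eqref{e:Q}
gives, for all $q<1$,
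\begin{equation}\label{e:M}
P_\varphi=M+\varphi\1_{[0,\beta)},\qquad A_\varphi=M-\varphi\1_{[\beta,1]}.
\end{equation}
So if all winners are served, it remains to give each low type an additional chance
$\varphi$ of an object, and to let no high type escape an audit with probability
above $\varphi$. Write $x^+:=\max\{x,0\}$.

\begin{proposition}\label{p:select}
At each profile one can randomly select
\begin{enumerate}
\item[(i)] exactly $(|W|-k)^+$ winners, so that each agent's interim probability of
being selected is at most $\varphi\1_{[\beta,1]}$ almost everywhere;
\item[(ii)] exactly $m-|W|$ losers, so that each agent's interim probability of
being selected equals $\varphi\1_{[0,\beta)}$ almost everywhere.
\end{enumerate}
\end{proposition}

The mechanism serves the winners and the losers selected in (ii). It audits the
winners who are not selected in (i). By \eqref{e:M}, it induces $P_\varphi$ and at
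least $A_\varphi$ almost everywhere. Dropping superfluous audits and correcting a
null set of reports then yields Theorem~\ref{t:main}.

\begin{example}\label{ex}
Take $n=3$, $m=2$, $k=1$ and uniform types, for which EK compute the optimal
guarantee $\varphi\approx0.34764$. Here $g_2(q)=2-3q^2+q^3$ and $g_1(q)=1-q^3$, and
the cutoffs are $\alpha\approx0.350$ and $\beta\approx0.453$. In expectation, types
below $\alpha$ receive $3\varphi\alpha\approx0.365$ objects, while the efficient
allocation would give them $2-g_2(\alpha)\approx0.325$. The proof of EK's Lemma~10
equates these two quantities, which is correct only when $c^{allo}$ binds at the
lower cutoff. Proposition~\ref{p:select}(ii) shows that the lottery exists in either
case.
\end{example}

\section{Why the audits and the lottery exist}\label{s:why}

Since $m-|W|=|L|-(n-m)$, both parts of Proposition~\ref{p:select} ask us to select
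all but a fixed number of agents from a set that depends on the profile.

Call $S$ a \emph{pool} if it assigns a set of agents to each profile in a Borel
measurable and symmetric way. (Symmetric means that relabeling the agents in the
profile relabels the outcome accordingly.) Given an integer $h\ge0$, a
\emph{selection rule} for $(S,h)$ assigns to each profile, again measurably and
symmetrically, a lottery over the sets $R\subseteq S$ of size $(|S|-h)^+$. Its
interim rule is $B(q):=\Pr(i\in R\mid q_i=q)$, which does not depend on $i$.

At most $h$ members of the pool are left out, so every rule is forced to select at
least $(S_E-h)^+$ agents with quantiles in $E$. This is the only obstacle to keeping
$B$ below $\varphi$.

\begin{lemma}\label{l:select}
Let $S$ be a pool, $h\ge0$ an integer, $I\subseteq[0,1]$ an interval, and
$\varphi\ge0$. Suppose that
\begin{enumerate}
\item[(a)] whenever $|S|>h$, all members of $S$ have quantiles in $I$, and
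\item[(b)] $\E(S_E-h)^+\le n\varphi\,\mu(E)$ for every Borel set $E\subseteq I$.
\end{enumerate}
Then some selection rule for $(S,h)$ has $B\le\varphi\1_I$ almost everywhere.
\end{lemma}

The rule that minimizes $\int_0^1B^2$ has this property. It must select the agents
with the smallest values of $B$ first, since otherwise $B$ could be made flatter. It
therefore selects from $\{B>\varphi\}$ only when forced to, and by (b) this happens
too rarely for that set to have positive measure.

\begin{lemma}\label{l:count}
Let $\varphi\in\Phi$. Conditions (a) and (b) hold for
\[
(S,h,I)=(W,\ k,\ [\beta,1])\qquad\text{and for}\qquad
(S,h,I)=(L,\ n-m,\ [0,\beta)).
\]
\end{lemma}

In each case we bound the number of forced selections by counts that ignore ranks.
By \eqref{e:g}, the expectations of these counts are values of $g_m$ and $g_k$, and
condition (b) reduces to the inequalities among $c^{allo}$, $c_\varphi^{aud}$ and
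$c_\varphi^{ic}$ contained in Lemma~\ref{l:cutoffs}.

\section{Conclusion}\label{s:con}

An agent can obtain an object without an audit in two ways: as an exempted winner or
as a lucky loser. Theorem~\ref{t:main} holds because each of these can be spread over
types so that no type's chance exceeds the guarantee, and because the first concerns
only types above the upper cutoff and the second only types below it. The selection
rules are obtained by minimization, and we do not give them in closed form. The
counting argument relies on a common type distribution, so agents with different
distributions would call for a different argument.

\appendix
\section{Appendix}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma~\ref{l:bound}]
Let $\varphi:=\inf P$. Then $0\le\varphi\le\int_0^1P\le m/n$, and averaging
\eqref{e:bic} over the agents gives $P\le A+\varphi$. Among the agents in $[q,1]$, at
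most $\min\{N_{[q,1]},m\}$ are served and at most $\min\{N_{[q,1]},k\}$ are audited.
By \eqref{e:g}, therefore, $n\int_q^1P\le c^{allo}(q)$ and
\[
n\int_q^1P\le n\int_q^1(A+\varphi)\le c_\varphi^{aud}(q).
\]
Also $n\int_q^1P\le m-n\int_0^qP\le c_\varphi^{ic}(q)$. This proves the lemma unless
$\varphi<\varphi_0:=(m-k)/n$. In that case we may replace $\varphi$ by $\varphi_0$,
because $c^{aud}_{\varphi_0}-c^{ic}_{\varphi_0}=g_k-k\le0$ and hence
$c_\varphi\le\min\{c^{allo},c^{aud}_{\varphi_0}\}=c_{\varphi_0}$.
\end{proof}

\subsection{Two cutoffs suffice}

\begin{proof}[Proof of Lemma~\ref{l:cutoffs}]
Let $D:=Q_m-Q_k$. By \eqref{e:Q}, for $q\in(0,1]$ we have $c_\varphi(q)=c^{allo}(q)$
if and only if
\begin{equation}\label{e:allo}
\frac1q\int_0^qQ_m\ge\varphi\qquad\text{and}\qquad
H(q):=\int_q^1(D-\varphi)\le0.
\end{equation}
This holds at $q=1$. It fails near $0$, since $Q_m(0)=0<\varphi$. We claim that if it
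holds at some $q\in(0,1)$, then it holds on $[q,1]$. For the first inequality this is
clear, because $Q_m$ is nondecreasing.

For the second, note that for $1\le j<n$, $Q_j$ is the distribution function of the
$j$th highest of $n-1$ uniform variables. Its density is proportional to
$x^{n-1-j}(1-x)^{j-1}$. Hence, on $(0,1)$,
\[
D'=(1-r)\,Q_m',\qquad\text{where } r(x)=\kappa\Big(\frac x{1-x}\Big)^{m-k}
\text{ for a constant }\kappa>0.
\]
Both $r(x)$ and $r(x)/x$ are increasing. In particular, $D$ first increases and then
decreases. If $r(q)\ge1$, then $D$ decreases on $[q,1]$. If $r(q)<1$, then
$r(x)\le x/q$ for $x\le q$, and integration by parts gives
\[
D(q)=\int_0^q(1-r)\,Q_m'\ \ge\ \int_0^q\Big(1-\frac xq\Big)Q_m'(x)\,dx
=\frac1q\int_0^qQ_m\ \ge\ \varphi.
\]
In both cases there is $z\in[q,1]$ with $D\ge\varphi$ on $(q,z)$ and $D\le\varphi$ on
$(z,1)$. Thus $H$ is nonincreasing on $[q,z]$ and nondecreasing on $[z,1]$, so
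$H\le\max\{H(q),H(1)\}=0$ on $[q,1]$. This proves the claim.

By continuity, the set where \eqref{e:allo} holds is an interval $[\beta,1]$ with
$\beta>0$, and $c_\varphi=\min\{c_\varphi^{ic},c_\varphi^{aud}\}$ on $[0,\beta]$. The
difference $c_\varphi^{aud}-c_\varphi^{ic}=g_k+n\varphi-m$ is decreasing, and it is
nonnegative at $0$ because $\varphi\in\Phi$. Let $\alpha$ be the largest point of
$[0,\beta]$ at which it is nonnegative.
\end{proof}

\subsection{Selection by least squares}

\begin{proof}[Proof of Lemma~\ref{l:select}]
Regard a selection rule as the list of probabilities it assigns to the $2^n$ sets of
agents, each a function of the profile. The selection rules then form a bounded convex
subset of $L^2([0,1]^n;\mathbb R^{2^n})$, which contains the rule that selects
uniformly. This subset is closed: a limit satisfies the defining conditions outside a
symmetric Borel null set, on which it can be replaced by the uniform rule. The interim
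rule depends linearly and continuously on the selection rule. Hence some rule minimizes
$\int_0^1B^2$. Let $R$ be the set it selects and $B$ its interim rule.

Consider the rule that selects the $(|S|-h)^+$ members of $S$ with the smallest values
of $B(q_i)$, breaking ties uniformly. Let $\tilde R$ be the set it selects and
$\tilde B$ its interim rule. Mixing a little of this rule into the minimizer cannot
lower the objective, so $\int_0^1B(\tilde B-B)\ge0$. Therefore
\[
\E\sum_{i\in R}B(q_i)=n\int_0^1B^2\ \le\ n\int_0^1B\tilde B
=\E\sum_{i\in\tilde R}B(q_i).
\]
But at every profile $\tilde R$ has the smallest sum of $B(q_i)$ among the admissible
sets. So $R$ also has the smallest sum, almost surely.

Let $E:=\{q:B(q)>\varphi\}$. By (a), $B$ vanishes outside $I$, so $E\subseteq I$. Almost
surely, $R$ contains an agent with quantile in $E$ only if it contains all members of
$S$ with quantiles outside $E$, since otherwise an exchange would lower the sum. Hence
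$R_E=(S_E-h)^+$ almost surely, and (b) gives
\[
n\int_EB=\E R_E=\E(S_E-h)^+\le n\varphi\,\mu(E).
\]
As $B>\varphi$ on $E$, it follows that $\mu(E)=0$.
\end{proof}

\subsection{Counting forced selections}

\begin{proof}[Proof of Lemma~\ref{l:count}]
Anyone ranked above a winner is a winner, so the winners are the agents of ranks
$1,\dots,|W|$, and $|W|\le m$. Applying Definition~\ref{d:winners} to the lowest winner
or the highest loser shows:
\begin{enumerate}
\item[(W1)] if $|W|>k$, all winners lie in $[\beta,1]$;
\item[(W2)] if $|W|<m$, all losers lie in $[0,\beta)$;
\item[(W3)] if $|W|<k$, all losers lie in $[0,\alpha)$.
\end{enumerate}
Statements (W1) and (W2) are condition (a) for the two pools. For (b), we use the
nondecreasing function $d(j):=\min\{j,m\}-\min\{j,k\}$.

\medskip
\emph{Winners.} Let $E\subseteq[\beta,1]$ and $x:=1-\mu(E)\ge\beta$. Since $W_E\le m$ and
$W_E\le N_E$, we have $(W_E-k)^+=d(W_E)\le d(N_E)$. By \eqref{e:g} and
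$c^{allo}(x)\le c_\varphi^{aud}(x)$,
\[
\E(W_E-k)^+\le g_m(x)-g_k(x)\le n\varphi(1-x)=n\varphi\,\mu(E).
\]

\emph{Losers.} Let $E\subseteq[0,\beta)$ and $G:=E\cap[0,\alpha)$. Put
$x:=\mu(E)\le\beta$ and $y:=\mu(G)\le\min\{x,\alpha\}$. The count $X:=n-L_E$ satisfies
\[
X\ge n-N_E\qquad\text{and}\qquad X\ge\min\{n-N_G,\,k\}.
\]
The first inequality is immediate. The second holds because $X\ge|W|$, and because
$L_E\le N_G$ when $|W|<k$, by (W3). Therefore
\begin{align*}
\big(L_E-(n-m)\big)^+=(m-X)^+&=m-d(X)-\min\{X,k\}\\
&\le m-d(n-N_E)-\min\{n-N_G,\,k\}.
\end{align*}
Applying \eqref{e:g} to the complements of $E$ and $G$, we obtain
\begin{equation}\label{e:losers}
\E\big(L_E-(n-m)\big)^+\le m-g_m(x)+g_k(x)-g_k(y).
\end{equation}
If $x\le\alpha$, then $c_\varphi^{ic}(x)\le c^{allo}(x)$ and $y\le x$ give
\[
m-g_m(x)\le n\varphi x\qquad\text{and}\qquad g_k(x)-g_k(y)\le0.
\]
If $\alpha<x\le\beta$, then $c_\varphi^{ic}(y)\le c_\varphi^{aud}(y)$ and
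$c_\varphi^{aud}(x)\le c^{allo}(x)$ give
\[
m-g_k(y)\le n\varphi\qquad\text{and}\qquad g_k(x)-g_m(x)\le-n\varphi(1-x).
\]
In either case, adding the two inequalities bounds the right-hand side of
\eqref{e:losers} by $n\varphi x=n\varphi\,\mu(E)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:select}]
Lemmas~\ref{l:select} and~\ref{l:count} give (i). They also give a rule that selects
$m-|W|$ losers and has $B\le\varphi\1_{[0,\beta)}$ almost everywhere. Since
$n\int_0^1P_\varphi=c_\varphi(0)=m$, equation \eqref{e:M} yields
\[
n\int_0^1B=m-\E|W|=n\int_0^1(P_\varphi-M)=n\varphi\beta.
\]
Hence $B=\varphi\1_{[0,\beta)}$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Fix $\varphi\in\Phi$. The concave function $c_\varphi$ lies below $m-nq\varphi$, with
equality at $0$, and below $n(1-q)$, with equality at $1$. Its one-sided slopes thus lie
in $[-n,-n\varphi]$, so $\varphi\le P_\varphi\le1$ everywhere.

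Serve the winners and the losers selected in Proposition~\ref{p:select}(ii). Audit the
winners not selected in Proposition~\ref{p:select}(i). This uses $m$ objects and
$\min\{|W|,k\}$ audits, and only served agents are audited. All agents have the same
interim rules $P$ and $A$. By \eqref{e:M}, $P=P_\varphi$ and $A\ge A_\varphi\ge0$ outside
a Borel null set $Z$.

Two adjustments turn these relations into equalities at every report. First, when an
agent who reports $q\notin Z$ is due to be audited, carry out the audit only with
probability $A_\varphi(q)/A(q)$, where $0/0:=0$. Second, redefine the mechanism at
profiles with a report in $Z$. If exactly one agent reports some $q\in Z$, serve and
audit him with probability $A_\varphi(q)$, serve him without an audit with probability
$\varphi$, and neither serve nor audit anyone else. If several agents do, serve and
audit nobody. From any agent's point of view, the others' types avoid $Z$ with
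probability one. Hence now $P_i=P_\varphi$ and $A_i=A_\varphi$ everywhere. There are
finitely many outcomes, so a single uniform variable can generate all the randomization.

This mechanism satisfies \eqref{e:bic}, because
$P_\varphi(q')\ge\varphi=P_\varphi(q)-A_\varphi(q)$, and its payoff is $V(\varphi)$. By
\eqref{e:payoff} and Lemma~\ref{l:bound}, no BIC mechanism has a payoff above
$\max_\Phi V$. So the mechanism is optimal when $\varphi$ maximizes $V$ on $\Phi$. \qed

\end{document}
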